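\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}
\title{The compensated filter: optimal $^{39}$Ar rejection and mass scaling for liquid argon Dark Matter detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liquid argon Dark Matter detectors must reject $^{39}$Ar decays using signals distorted by correlated photosensor noise. For a branching model of this noise, a linear filter is derived whose leakage is at most $e^{-c}$ at every energy, where $c$ is the cut value. No analysis of the same record has a larger rejection exponent. In the presence of external crosstalk, every analysis based on photoelectron counts alone or on hit counts alone has a smaller one. The best attainable WIMP cross section is shown to fall with the exposure $M$ as $M^{-\gamma+o(1)}$, with an explicit $\gamma$ in the range $1/2\le\gamma<1$. The results are analytical and are evaluated for published silicon photomultiplier parameters.
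\end{abstract}

\section{Introduction}

If Dark Matter consists of Weakly Interacting Massive Particles (WIMPs), it produces rare nuclear recoils of some tens of keV. Argon is an affordable target for detecting them, but it contains the beta emitter $^{39}$Ar. The reach of an argon detector therefore depends on how well electron recoils are recognized.

The ArDM design \cite{ArDM} addresses this with two observables, the light--charge ratio and the scintillation pulse shape \cite{BH}. It projects $10^{-6}$ to $10^{-8}$~pb for one ton and assumes that the sensitivity improves linearly with mass. It gives no leakage calculation.

Pulse shape discrimination has since been studied in detail \cite{Lipp,DEAP}. DEAP-3600 compared the prompt fraction with a log-likelihood ratio of the mean pulse shapes, and predicted the leakage by extrapolating an empirical fit \cite{DEAP}. Its latest search uses a profile likelihood in energy, prompt fraction and position \cite{PLR}. DarkSide-20k \cite{DS} adopts silicon photomultipliers (SiPMs), in which each avalanche can trigger others, in the same channel (internal crosstalk) or in a different one (external crosstalk) \cite{CT}. The closest earlier work is the simulation by Razeto and Rossi \cite{RR}. They counted fired channels instead of photoelectrons, which suppresses the internal part. They found that the remaining correlated noise can halve the sensitivity, and regarded the external part as irreducible.

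This paper determines the best that any analysis can do with such a readout. Within the model stated below, there are four results:

\begin{itemize}
\item A leakage bound that holds at every energy and needs no fitted tail (Theorem~\ref{t1})
\item The optimal rejection exponent, with a filter in closed form that attains it (Theorem~\ref{t2})
\item The exact exponent of the sensitivity as a function of exposure (Theorem~\ref{t3})
\item A strict gain in both exponents over photoelectron counting and hit counting (Corollary)
\end{itemize}

Several tools are known. The noise model is the branching Poisson model \cite{Vino}, that is, a Hawkes cluster process \cite{HO}. Its exponential moments and large deviation rates are standard \cite{BT,GZ}, and the law of its total counts goes back to Good \cite{Good}. Optimized linear filters appear in \cite{Gatti,Merhav}. Testing against the closest background hypothesis with a statistic of mean at most one follows \cite{Safe}. The exponent in Theorem~\ref{t3} is an analogue of the detection boundary for sparse mixtures \cite{CW}. The filter and its optimality for this problem are, to my knowledge, new.

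\section{Design of the compensated filter}

\paragraph{Detector model.}
The record of an event is a vector $N$ of counts of $d$ types. A type can be a time bin of the light signal, a class of pulses, or the ionization electrons. An electron recoil ($j=0$) or a nuclear recoil ($j=1$) of energy $E$ gives independent Poisson numbers of primary counts, with mean vector $\mu=E\nu_j$. Every count of type $a$ independently produces a Poisson number of further counts of type $b$, with mean $K_{ab}$. These produce counts in turn. The law of the total $N$ is denoted by $P_\mu$.

The following is assumed. The spectral radius of $K$ is below one. The vectors $\nu_0$ and $\nu_1$ vanish on the same types and are not proportional. Every type can occur, and $K_{aa}>0$ for each type without primaries.

Functions of vectors act componentwise, $|x|=\sum_a x_a$, and $x>0$ means that all components are positive. The letter $C$ stands for positive constants independent of the energy, the exposure and the record.

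\paragraph{The filter and its leakage.}
For a vector $u$, define
\begin{equation}\label{filter}
w=u-K(e^u-1),\qquad W=w\cdot N .
\end{equation}
The second term in $w$ compensates for the noise that each count is expected to cause. Call $u$ \emph{admissible} if $\nu_0\cdot(e^u-1)\le0$.

\begin{theorem}\label{t1}
For all $\mu$, $u$ and $c$,
\[
P_\mu(W\ge c)\le\exp\{-c+\mu\cdot(e^u-1)\}.
\]
For admissible $u$, an electron recoil of any energy therefore passes the cut $W\ge c$ with probability at most $e^{-c}$.
\end{theorem}

\begin{proof}
Let $Z_k$ be the counts of generation $k$, with $Z_0$ the primaries. Given the earlier generations, $\exp(u\cdot Z_{k+1})$ has mean $\exp\{(u-w)\cdot Z_k\}$. Hence
\[
U_k=\exp\{w\cdot(Z_0+\dots+Z_{k-1})+u\cdot Z_k\}
\]
is a martingale with mean $\exp\{\mu\cdot(e^u-1)\}$. The cascade ends with probability one, so $U_k\to e^W$. Fatou's lemma and Markov's inequality give the claim.
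\end{proof}

The bound applies event by event, so it covers fluctuating pulse shapes whenever $\mu\cdot(e^u-1)\le0$. Dark counts add to $\mu$ and cost a fixed factor. The bound also holds if the Poisson laws are replaced by sums of independent trials with the same means, since $1+y\le e^y$ then makes $U_k$ a supermartingale. This includes the binomial crosstalk model fitted in \cite{CT}.

\paragraph{Choice of the weights.}
Put $\varphi(x,y)=x\ln(x/y)-x+y$, with $\varphi(0,y)=y$ and $\varphi(x,0)=\infty$ for $x>0$. For a vector $x\ge0$, let
\[
\Lambda(x,\mu)=\mu+K^Tx,\qquad I(x|\mu)=\sum_a\varphi(x_a,\Lambda_a),\qquad I_0(x)=\min_{\rho\ge0}I(x|\rho\nu_0).
\]
Differentiation gives
\begin{equation}\label{dE}
|\nu_j|-|x|/E\le\partial_E I(x|E\nu_j)\le|\nu_j| ,
\end{equation}
so the minimizing $\rho$ is at most $|x|/|\nu_0|$. Summing the inequality $\varphi(x,y)\ge xu-y(e^u-1)$ over the types gives
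\begin{equation}\label{dual}
I(x|\mu)\ge w\cdot x-\mu\cdot(e^u-1).
\end{equation}
For $u=\ln(x/\Lambda)$ this is an equality, and $w$ is then the gradient of $I(\cdot|\mu)$ at $x$.

For $x>0$, take the minimizing $\rho$ and set $u=\ln[x/\Lambda(x,\rho\nu_0)]$. This defines the filter \emph{matched} to $x$. The derivative of $I(x|\rho\nu_0)$ in $\rho$ is $-\nu_0\cdot(e^u-1)$. At the minimum it is nonnegative, and it is zero if $\rho>0$. Thus $u$ is admissible, and (\ref{dual}) yields
\begin{equation}\label{match}
w\cdot x=I_0(x),\qquad w\cdot y\le I_0(y)\quad\text{for all }y\ge0 .
\end{equation}

A comparison with arbitrary analyses requires the probability of each single record.

\begin{lemma}
For an integer record $n\ne0$, $P_\mu(n)\le e^{-I(n|\mu)}$. For $E\ge1$, either $P_{E\nu_j}(n)=0$ or
\[
P_{E\nu_j}(n)\ge C^{-1}(E+|n|)^{-2d}\,e^{-I(n|E\nu_j)} .
\]
Whether the probability vanishes depends only on which components of $n$ vanish, and not on $j$ or $E>0$. It does not vanish if $n>0$.
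\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(n,\mu)$, and number the counts of each type at random. A given family forest has probability $e^{-|\Lambda|}/\prod_a n_a!$, times a factor $\mu_a$ for each primary of type $a$ and a factor $K_{ba}$ for each count of type $a$ with a parent of type $b$. Summing over forests gives
\[
P_\mu(n)=\Delta\prod_a e^{-\Lambda_a}\Lambda_a^{n_a}/n_a!=\Delta\,e^{-I(n|\mu)}\prod_a n_a^{n_a}e^{-n_a}/n_a! .
\]
Here $\Delta$ is the probability that no cycle forms in the following experiment. Each count of type $a$ independently chooses no parent with probability $\mu_a/\Lambda_a$, or any specified count of type $b$, itself included, with probability $K_{ba}/\Lambda_a$. Each factor of the last product with $n_a\ge1$ lies between $1/(e\sqrt{n_a})$ and $1$. This proves the upper bound.

The directed matrix-tree theorem \cite{Tutte} states that independent choices with probability matrix $\Pi$ form no cycle with probability $\det(1-\Pi)$. Here $\Pi$ depends only on the types, so the identity $\det(1-UV)=\det(1-VU)$ reduces it to the matrix $n_bK_{ba}/\Lambda_a$ on the types present. Thus $\Delta$ is also the probability of no cycle when each type present chooses one parent type or none. It is a sum of products of at most $d$ factors, each of which is either zero or at least $C^{-1}(E+|n|)^{-1}$. This gives the lower bound and the statement on vanishing. For $n>0$ some product is positive, because every type can be reached from a primary.
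\end{proof}

\paragraph{Optimal rejection.}
The mean record of a nuclear recoil is $Em$, where $m=(1-K^T)^{-1}\nu_1>0$. Define
\[
D=I_0(m).
\]
It is positive, since $D=0$ would require $\nu_1=\rho\nu_0$. The \emph{leakage} of a selection is its largest acceptance for electron recoils of any energy. Existing analyses use sums of counts, such as the prompt and late signals. These have the form $AN$ with an integer matrix $A$.

\begin{theorem}\label{t2}
Fix $0<\eta<1$, and consider selections that accept nuclear recoils of energy $E$ with probability at least $\eta$. Let $w$ be matched to $m$, and let $VE$ be the variance of $W$ for these recoils.

(i) The cut $W\ge c=DE-\sqrt{VE\eta/(1-\eta)}$ is such a selection. Its leakage is at most $e^{-c}$.

(ii) As $E\to\infty$, every such selection has leakage at least $\exp\{-DE-O(\sqrt E)\}$.

(iii) Every such selection that depends only on $AN$ has leakage at least $\exp\{-D_AE-o(E)\}$, where
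\[
D_A=\inf\{I_0(x):\ x>0,\ Ax=Am\}.
\]
Moreover $D_A<D$, unless $w$ is a linear combination of the rows of $A$.
\end{theorem}

\begin{proof}
By (\ref{match}), $W$ has mean $DE$. Cantelli's inequality and Theorem~\ref{t1} give (i).

By Chebyshev's inequality, any selection considered accepts some $n=Em+O(\sqrt E)$. Fix $x>0$ with $Ax=Am$, and let $\rho$ be the minimizer in $I_0(x)$. The kernel of $A$ has a basis of integer vectors, so it contains an integer vector $E(x-m)+O(1)$. Adding this vector to $n$ gives an accepted record $n'=Ex+O(\sqrt E)$. By the Lemma and (\ref{dE}), an electron recoil of energy $\rho E+1$ produces $n'$ with probability at least $\exp\{-EI_0(x)-O(\sqrt E)\}$. This proves the bound in (iii). Taking $A$ to be the identity gives (ii).

If $w$ is not in the row space of $A$, some $v$ has $Av=0$ and $w\cdot v<0$. With $\rho$ now the minimizer for $m$,
\[
I_0(m+tv)\le I(m+tv|\rho\nu_0)=D+t\,w\cdot v+O(t^2),
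\]
which is below $D$ for small $t>0$.
\end{proof}

Without noise, $D=|\nu_1|\sum_a f_{1a}\ln(f_{1a}/f_{0a})$, where $f_j=\nu_j/|\nu_j|$. If one type counts electrons, the chain rule for relative entropy splits this into a light--charge term and a pulse shape term. The two discriminants of ArDM are thus both contained in $W$.

\paragraph{Scaling with exposure.}
Let the $^{39}$Ar spectrum be flat on $(0,\infty)$, with rate $\beta$ per unit energy and exposure. Let a WIMP cross section $\sigma$ give a total rate $R\sigma$ and the usual exponential recoil spectrum with mean $E_0$ \cite{LS}. In an exposure $M$, the numbers of events with each record $n\ne0$ are independent Poisson variables. Their background and signal means are
\[
B(n)=\beta M\int_0^\infty P_{E\nu_0}(n)\,dE,\qquad
S(n)=R\sigma M\int_0^\infty P_{E\nu_1}(n)\,e^{-E/E_0}\,\frac{dE}{E_0}.
\]
The \emph{sensitivity} $\sigma_*(M)$ is the infimum of the cross sections that some test excludes at 90\% confidence, with probability at least $1/2$, when there are no WIMPs. Define
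\begin{equation}\label{gamma}
I_1(x)=\min_{E\ge0}\{I(x|E\nu_1)+E/E_0\},\qquad
\theta=\min_{|x|=1}\frac{I_1(x)}{I_0(x)},\qquad
\gamma=\max\{1-\theta,\tfrac12\}.
\end{equation}

Both $I_j$ are homogeneous of degree one. They are also continuous. Indeed, $I(x|E\nu_j)$ is jointly lower semicontinuous, and the minimizing energies are bounded by (\ref{dE}). For $E>0$ it is continuous in $x$, because $\Lambda_a\ge E\nu_{ja}+K_{aa}x_a$, and the infima over $E>0$ and $E\ge0$ agree.

A zero of $I_1$ would require $E=0$ and $x=K^Tx$, hence $x=0$. It follows that $I_1(x)\ge|x|/C$, that $\theta$ is attained, and that $\theta>0$.

\begin{theorem}\label{t3}
(i) As $M\to\infty$, $\sigma_*(M)=M^{-\gamma+o(1)}$.

(ii) If $\theta<1/2$, every minimizer in (\ref{gamma}) is positive. A cut on its matched filter and on $|N|$ attains the exponent $\gamma$ without background subtraction.

(iii) Suppose that $\theta<1/2$ and that none of these filters is in the row space of $A$. Then there is $\delta>0$ such that analyses using only $AN$ have sensitivity no better than $M^{-\gamma+\delta}$ for large $M$.
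\end{theorem}

\begin{proof}
\emph{Step 1: rates.} Integrate the lower bound of the Lemma over energies between one and two units above the minimizing energy. By (\ref{dE}), whenever $n>0$ or $S(n)>0$,
\begin{equation}\label{low}
B(n)\ge C^{-1}M|n|^{-2d}e^{-I_0(n)},\qquad S(n)\ge C^{-1}\sigma M|n|^{-2d}e^{-I_1(n)} .
\end{equation}
For $E>|n|/|\nu_1|$, the function $I(n|E\nu_1)+E/E_0$ has slope at least $1/E_0$. The upper bound of the Lemma therefore gives
\begin{equation}\label{up}
S(n)\le C\sigma M|n|\,e^{-I_1(n)} .
\end{equation}

\emph{Step 2: no test does better.} Put $T=\sum_n\min\{S,S^2/B\}$. The records with $S>B$ receive a signal event with probability at most $T$. On the other records, the $\chi^2$ divergence between the two hypotheses is at most $e^T-1$. The total variation distance is thus at most $T+\frac12\sqrt{e^T-1}$. Exclusion needs a distance of at least $0.4$, and hence $T\ge0.1$.

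For $1\le\alpha\le2$, equations (\ref{low}) and (\ref{up}) give
\begin{equation}\label{sum}
T\le\sum_nS^\alpha B^{1-\alpha}\le C\sigma^\alpha M\sum_n|n|^{C}\exp\{-\alpha I_1(n)+(\alpha-1)I_0(n)\}.
\end{equation}
Since $I_0\le I_1/\theta$ and $I_1(n)\ge|n|/C$, the last sum converges when $1/\alpha>1-\theta$. For each such $\alpha$, $\sigma_*\ge C^{-1}M^{-1/\alpha}$. Hence $\sigma_*\ge M^{-\gamma-o(1)}$.

Counting the events with one fixed record $n>0$ gives $\sigma_*=O(M^{-1/2})$. This proves (i) for $\theta\ge1/2$. From now on, $\theta<1/2$.

\emph{Step 3: minimizers are positive.} Let $x$ be a minimizer, with optimal energies $\rho$ in $I_0$ and $E_1$ in $I_1$. Then $E_1>0$, since otherwise $I_1(x)\ge I_0(x)$. Suppose that $x$ has a zero component. Every type can be reached from a primary, so some $a$ has $x_a=0$ and $\Lambda_a(x,E_1\nu_1)>0$. Let $y$ be $x$ with this component raised to a small $t>0$. Keeping $E_1$ fixed gives
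\[
I_1(y)\le I_1(x)+t\ln t+O(t).
\]
For $I_0$, use (\ref{dual}) with $u_b=\ln[x_b/\Lambda_b(x,\rho\nu_0)]$ where $x_b>0$, and $u_b=\ln t$ elsewhere. The optimality of $\rho$ gives $\nu_0\cdot(e^u-1)\le O(t)$ and $\rho\,\nu_0\cdot(e^u-1)=O(t)$. As the minimizing energies are bounded,
\[
I_0(y)\ge I_0(x)+t\ln t-O(t).
\]
Thus $I_1(y)-\theta I_0(y)\le(1-\theta)t\ln t+O(t)<0$, which contradicts the definition of $\theta$.

\emph{Step 4: the filter attains the bound.} Scale $x$ so that $I_0(x)=1$ and $I_1(x)=\theta$, and let $w$ be matched to $x$. Select the events with
\[
W\ge c=\ln M+2\ln\ln M,\qquad |N|\le2c|x| .
\]
By Theorem~\ref{t1}, energies below $Cc$ contribute at most $\beta MCc\,e^{-c}\to0$ background events. At higher energies, the Poisson number of primaries must be at most $2c|x|$. For large $C$, this has integrated probability at most $e^{-2c}$. So no event is selected, with probability tending to one.

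By (\ref{match}), some integer record $n=cx+O(1)$ passes both cuts, and $I_1(n)\le\theta c+O(1)$. By (\ref{low}), the selected signal is at least $\sigma M^{1-\theta}(\ln M)^{-C}$. An empty selection excludes $\sigma$ once this exceeds $\ln10$. This proves (i) and (ii).

\emph{Step 5: restricted analyses.} For each minimizer $x$, choose an integer vector $v$ with $Av=0$ and $w\cdot v<0$. As in Theorem~\ref{t2}, some small $t>0$ gives $x+tv>0$ and $I_0(x+tv)<I_0(x)$. For large $n$ with $n/|n|$ near $x$, put $n'=n+\lfloor t|n|\rfloor v$. Finitely many such neighbourhoods cover the compact set of minimizers. For all other $n$, put $n'=n$.

Then $An'=An$ and $|n'|\le C|n|$. By continuity, there is $\theta'>\theta$ with $\theta'I_0(n')\le I_1(n)$ for all but finitely many $n$. The background with summary $An$ is at least $B(n')$. For the signal, H\"older's inequality gives
\[
\Big(\sum_{An=y}S(n)\Big)^{\alpha}\le C\sum_{An=y}|n|^{d+1}S(n)^\alpha .
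\]
So (\ref{sum}) holds for the summarized data with $I_0(n')$ in place of $I_0(n)$. Step 2 now applies with $\theta'$ in place of $\theta$, which proves (iii).
\end{proof}

Taking $x=m$ in (\ref{gamma}) gives the simple bound
\begin{equation}\label{simple}
\gamma\ge1-\frac1{E_0D}.
\end{equation}
Noise can be added to a noiseless record, so $\gamma$ is at most its noiseless value. That value has a closed form. Let $\bar n=E_0|\nu_1|$ be the mean number of primaries of a WIMP recoil. For $K=0$ and $|x|=1$,
\[
I_0=\sum_a x_a\ln\frac{x_a}{f_{0a}},\qquad I_1=\sum_a x_a\ln\frac{x_a}{f_{1a}}+\ln(1+1/\bar n).
\]
The combination $I_1-(1-1/\alpha)I_0$ is smallest at $x\propto f_1^\alpha f_0^{1-\alpha}$. Setting its minimum to zero gives
\begin{equation}\label{renyi}
\gamma=\frac1{\min\{\alpha,2\}},\qquad \sum_a f_{1a}^{\alpha}f_{0a}^{1-\alpha}=(1+1/\bar n)^\alpha .
\end{equation}
Here $\alpha$ is the unique root above one, and $\alpha=\infty$ if there is none.

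\paragraph{SiPM readout.}
Suppose that there are many more channels than photons, as in \cite{RR}. Primaries and external crosstalk then fire new channels, and are recorded as \emph{hits}. Internal crosstalk and afterpulses add \emph{followers} in channels already fired. Each time bin $t$ has these two types, with counts $H_t$ and $F_t$. The number of photoelectrons is $Q_t=H_t+F_t$.

An avalanche in bin $t$ causes on average $X_{ts}$ hits and $Y_{ts}$ followers in bin $s$, with $Y_{tt}>0$. Let $h_t$ be the hit components of $m$. Followers have no primaries, so their $u$ vanishes in the filter matched to $m$. This filter becomes
\begin{equation}\label{sipm}
W=\sum_t(u_tH_t-g_tQ_t),\qquad e^{u_t}=\frac{h_t}{h_t-\nu_{1t}+\rho\nu_{0t}},\qquad g=X(e^u-1),
\end{equation}
where $\rho$ solves $\nu_0\cdot(e^u-1)=0$. The pulse heights enter because a large pulse is expected to have caused more false hits.

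\begin{corollary}
Let $X$ be invertible, which holds if it is causal with $X_{tt}>0$. Every analysis of the hit histogram $(H_t)$ alone, or of the summed waveform $(Q_t)$ alone, has a rejection exponent strictly below $D$. If $\gamma>1/2$, its sensitivity is also worse than $\sigma_*$ by a positive power of $M$.
\end{corollary}

\begin{proof}
Since $D>0$, $u\ne0$ in (\ref{sipm}), and therefore $g\ne0$. So $W$ is a combination neither of the $H_t$ alone nor of the $Q_t$ alone, and Theorem~\ref{t2}(iii) applies.

For the sensitivity, let $x$ be a minimizer in (\ref{gamma}), with matched weights $u^{(0)},w^{(0)}$. Put $u^{(1)}=\ln[x/\Lambda(x,E_1\nu_1)]$, and define $w^{(1)}$ by (\ref{filter}). By (\ref{match}), the function
\[
y\mapsto I(y|E_1\nu_1)+E_1/E_0-\theta\,w^{(0)}\cdot y
\]
is nonnegative and vanishes at $x>0$. Its gradient there is zero, so $w^{(1)}=\theta w^{(0)}$. Also, $u^{(0)}$ and $u^{(1)}$ agree on followers.

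Suppose that $w^{(0)}$ vanishes on followers. Then so does $w^{(1)}$, and subtraction gives $X(e^{u_H^{(0)}}-e^{u_H^{(1)}})=0$ for the hit components. Suppose instead that $w^{(0)}$ is equal on hits and followers in every bin. Then so is $w^{(1)}$, and the hit components of both $u^{(j)}$ equal their common follower components.

In either case $u^{(0)}=u^{(1)}$. Hence $w^{(0)}=\theta w^{(0)}$, and so $w^{(0)}=0$. This contradicts $w^{(0)}\cdot x=I_0(x)>0$, and Theorem~\ref{t3}(iii) applies.
\end{proof}

The Corollary covers the prompt fraction and the log-likelihood ratio of \cite{DEAP}, computed from either of the two estimators of \cite{RR}. It also covers any profile likelihood or neural network built on one of the two histograms. For $X=0$, as with ideal photomultiplier tubes, (\ref{sipm}) reduces to the known log-likelihood ratio on hits.

\paragraph{Size of the gain.}
Take prompt fractions of $0.7$ for nuclear recoils and $0.3$ for electron recoils, close to those measured near 20~keV electron equivalent \cite{Lipp}. Measure energy in primaries, so that $\nu_1=(0.7,0.3)$ and $\nu_0=(0.3,0.7)$. The mean numbers $\lambda_i$ and $\lambda_x$ of internal and external crosstalk avalanches are those of Table~1 in \cite{RR}. Afterpulses are neglected. Put $\lambda=\lambda_x/(1-\lambda_i)$. Table~\ref{tab} shows two extreme assumptions on the timing.

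\begin{table}[h]
\caption{\label{tab}Rejection exponent per primary photoelectron. The noiseless value is $0.3389$. The rows marked ``ratio'' give $\exp\{100(D-D_A)\}$ against the hit-based bound in the same block.}
\begin{center}
\begin{tabular}{lccc}
\hline
Over-voltage & 5~V & 7~V & 9~V\\
$\lambda_i$ & 0.183 & 0.297 & 0.418\\
$\lambda_x$ & 0.092 & 0.149 & 0.209\\
\hline
\emph{Crosstalk not resolved in time}\\
Photoelectron counting & 0.2230 & 0.1571 & 0.0965\\
Hit counting & $\le0.2893$ & $\le0.2387$ & $\le0.1569$\\
Compensated filter & 0.2910 & 0.2490 & 0.1896\\
Ratio & 1.2 & 2.8 & 26\\
\hline
\emph{Prompt external crosstalk resolved in time}\\
Hit counting, short prompt window & $\le0.3099$ & $\le0.2841$ & $\le0.2468$\\
Compensated filter & 0.3289 & 0.3188 & 0.3009\\
Ratio & 6.7 & 32 & 220\\
\hline
\end{tabular}
\end{center}
\end{table}

In the first case, as in \cite{RR}, crosstalk stays in the window of its parent. Then $h=\nu_1/(1-\lambda)$, and
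\[
D=\min_\rho\sum_t\varphi(h_t,\rho\nu_{0t}+\lambda h_t).
\]
At the minimum, $r=(1-\lambda)\rho$ is the positive root of $r^2+(58\lambda/21-1)r+\lambda^2-\lambda=0$. At 9~V, with $p$ for prompt and $l$ for late, the filter is
\[
W\simeq0.568H_p-0.397H_l-0.160Q_p+0.069Q_l .
\]
The photoelectron counts alone form a branching process of the same kind. Their exponent follows on replacing $\lambda$ by $\lambda_i+\lambda_x$. For hit counting, any $q_t>h_t$ and $\rho>0$ give
\[
D_A\le\sum_t\big[\varphi(h_t,\rho\nu_{0t}+\lambda_xq_t)+\varphi(q_t-h_t,\lambda_iq_t)\big].
\]
The table uses $(q_p,q_l,\rho)=(1.00,0.41,0.91)$, $(1.41,0.52,0.81)$ and $(2.32,0.76,0.67)$.

In the second case, the external crosstalk of the prompt light and its descendants fall in a gap window that contains no primaries. The filter gives this window zero weight, and
\[
D=\min_\rho\big[\varphi(0.7,0.3\rho)+\varphi(h_l,0.7\rho+\lambda h_l)\big].
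\]
The minima are at $\rho=1.021$, $1.043$ and $1.083$. A prompt fraction that counts the gap as prompt reproduces the first case. So does the log-likelihood ratio of the mean pulse shapes. A hit-based prompt fraction that counts the gap as late has
\[
D_A\le\varphi(0.7,0.3\rho)+\varphi(y,\lambda(0.7+y))+\varphi(z,0.7\rho+\lambda z),\qquad y+z=\frac1{1-\lambda}-0.7 .
\]
Here $y$ and $z$ are the gap and late hits, and the followers are set to their conditional means. The table uses $(y,\rho)=(0.05,1.06)$, $(0.10,1.11)$ and $(0.18,1.23)$.

The exponent exceeds that of hit counting by at least 0.5\%, 4\% and 20\% in the first case, and by at least 6\%, 12\% and 21\% in the second. The ratios in the table compare the leading exponential factors at 100 primaries. They omit prefactors and are not finite-energy bounds.

\section{Outlook}

In the model considered, $^{39}$Ar rules out linear scaling with mass for every analysis. The data depend on $\beta$ and $\sigma$ only through $\beta M$ and $\sigma M$, so Theorem~\ref{t3} replaces the linear law by
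\[
\sigma_*\propto\beta^{\,1-\gamma}M^{-\gamma},
\]
up to factors that vary more slowly than any power of $\beta M$.

For the prompt fractions above and no noise, (\ref{renyi}) gives $\gamma=0.93$ at $\bar n=40$ and $\gamma=0.77$ at $\bar n=10$. With unresolved crosstalk at 7~V and $\bar n=40$, (\ref{simple}) places $\gamma$ between about $0.90$ and $0.93$. According to the power law, ten times the mass then improves the sensitivity by a factor of 7.9 to 8.6. Depleting $^{39}$Ar by a factor of 1500 improves it by only 1.6 to 2.1, apart from the effect on pile-up.

These are statements about a model, and no experimental limit is improved here. The gain over hit counting is small at low over-voltage unless crosstalk is resolved in time. Optimality refers to a given set of types, and a finer record can do better. An application to data has three requirements:

\begin{itemize}
\item A measurement of $K$, including the crosstalk delays. Theorems~\ref{t2} and~\ref{t3} assume Poisson offspring, which overestimates internal crosstalk fluctuations at high over-voltage \cite{CT,FBK}
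\item A check of $\mu\cdot(e^u-1)\le0$ for electron recoils. Theorems~\ref{t2} and~\ref{t3} also assume a known event time and fixed yields and pulse shapes, whereas real ones vary with energy and recombination
\item Thresholds well below the kinematic endpoint of the WIMP spectrum, and control of neutron, neutrino and alpha backgrounds. The last of these limits DEAP-3600 at present \cite{PLR}
\end{itemize}

The filter needs only the hit counts and pulse heights that a SiPM readout already provides. It can therefore be tested on existing calibration data.

\section{Acknowledgements}

The numerical examples rest on the measurements and parameters published in \cite{Lipp,CT,RR}.

\end{document}
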